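\documentclass[11pt]{amsart}

\numberwithin{equation}{section}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\hP}{\widehat{\mathbf{P}}}
\newcommand{\hE}{\widehat{\mathbf{E}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\f}{\textnormal{\textsc{f}}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\gep}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\title[Wetting in a well and first passage times]{Wetting in a square well:\\ A short proof by first passage times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a random walk bridge of length $N$ which stays above a wall placed at depth $\lfloor aN\rfloor$ and is rewarded each time it touches it.
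Berger and Massouli\'e computed the free energy of this model for walks attracted to a stable law. In Cram\'er's region, they also obtained the sharp behavior of the partition function and a local limit theorem for the first and last contact points.
We give short, self-contained proofs of these results, under the same assumptions.
Up to a term bounded by~$1$, the partition function is an average of partition functions of the standard wetting model, whose random length is $N$ minus two independent first passage times.
The free energy follows without Cram\'er's theorem and without any distinction between regimes, and the sharp behavior of the partition function follows from the renewal theorem.
\\[3pt]
{\it MSC2020 AMS classification:} Primary: 82B41, 60K35; Secondary: 60G50, 60K05.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The purpose of this note is to simplify the analysis of the wetting model with elevated boundary conditions.
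In the standard wetting model \cite{Fish84,Giac07}, an interface is represented by a random walk which cannot cross a wall and receives a weight $\lambda$ for each visit to it.
When both ends of the interface are held at a macroscopic distance from the wall, the walk has to pay a large deviation cost before it collects any reward. One may think of a droplet lying over a square well.

This competition has been studied by Bolthausen, Funaki and Otobe \cite{BFO09} for Gaussian walks, by Funaki and Otobe \cite{FO10} for non-Gaussian walks without the wall constraint, and by Lacoin and Teixeira \cite{LT15} for the simple random walk.
Berger and Massouli\'e \cite{BM} treat all aperiodic walks attracted to a strictly stable law that charges both half-lines.
In that generality the rate functions of the walk may vanish, have affine parts or take infinite values, and much of their proof is devoted to these possibilities.

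\subsubsection*{Overview of the results}
We reprove the main theorem of \cite{BM}, which gives the free energy, in both its variational and its explicit form (Theorem~\ref{th:free}). We also reprove their sharp estimates in Cram\'er's region (Theorem~\ref{th:sharp}).

The idea is as follows.
The wetted part of the well has length $N-T^--T^+$, where $T^-$ and $T^+$ are the durations of the descent and of the ascent.
These are first passage times, coupled only by the constraint $T^-+T^+\le N$.
Dropping the constraint adds a total weight of at most $1$, which on the exponential scale is already the weight of the dry trajectories.
What remains is a product of two Laplace transforms, each of which is super-multiplicative in the depth of the well.
This gives the explicit formula directly, and the variational one follows by Legendre duality.

\subsubsection*{Overview of the note}
Section~\ref{sec:results} contains the statements and a comparison with earlier proofs.
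Section~\ref{sec:passage} introduces the first passage times.
The two theorems are proved in Sections~\ref{sec:free} and~\ref{sec:sharp}.
Two standard lemmas are proved in Appendix~\ref{app}, so that no result of \cite{BM} is used.

\section{Wetting with elevated boundary conditions}
\label{sec:results}

\subsection{The model}

Let $S_n=X_1+\dots+X_n$ be a random walk on $\mathbb Z$ with $S_0=0$ and law $\bP$. The setting is that of \cite[\S3]{BM}.

\begin{assumption}
\label{hyp}
The walk is aperiodic, in the sense that the differences of points in the support of $X_1$ generate $\mathbb Z$. For some regularly varying sequence $(a_n)$, the variables $S_n/a_n$ converge weakly to a strictly stable law with positivity parameter in $(0,1)$.
\end{assumption}

By Gnedenko's local limit theorem \cite[\S50]{GK54}, for each fixed $k$ the sequence $a_n\bP(S_n=k)$ converges to the value at $0$ of the stable density, which is positive. We only retain that $\bP(S_n=0)\to0$ and that
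\begin{equation}
\label{eq:subexp}
\bP(S_n=k)=e^{o(n)}\qquad\text{for every fixed }k\in\mathbb Z .
\end{equation}
In particular, $X_1$ takes both signs.

For $\lambda>0$ and $a\ge0$, the partition function in a well of depth $h=\lfloor aN\rfloor$ is
\[
Z^a_{N,\lambda}:=\bE\Big[\lambda^{\#\{1\le n\le N\,:\,S_n=-h\}}\,\ind_{\{S_1\ge-h,\dots,S_N\ge-h\}}\,\ind_{\{S_N=0\}}\Big].
\]
We denote by $\bP^a_{N,\lambda}$ the associated Gibbs measure, and by $L_N$ and $R_N$ the first and last times at which the trajectory is at $-h$.

The case $a=0$ is the standard wetting model, for which we write $Z_n:=Z^0_{n,\lambda}$ and $Z_0:=1$. Let $f_n:=\bP(S_1>0,\dots,S_{n-1}>0,S_n=0)$. The following facts are well known, see \cite[Ch.~2]{Giac07} or Appendix~\ref{app}.

\begin{lemma}
\label{lem:standard}
We have $f_n=e^{o(n)}$. The limit $\f(\lambda):=\lim_n\frac1n\log Z_n$ exists in $[0,\infty)$, and it is continuous and non-decreasing in $\lambda$. If $\f(\lambda)>0$, then
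\[
z_n:=e^{-n\f(\lambda)}Z_n\xrightarrow{n\to\infty}\frac1{m_\lambda},
\qquad\text{with }\ m_\lambda:=\lambda\sum_{n\ge1}nf_ne^{-n\f(\lambda)}\in(0,\infty).
\]
\end{lemma}

\subsection{First result: the free energy}

For $s,x,\theta\ge0$, let
\[
\Lambda_\pm(s):=\log\bE[e^{\pm sX_1}],\qquad
\I_\pm(x):=\sup_{s\ge0}\{sx-\Lambda_\pm(s)\},
\]
\[
\Lambda_\pm^{-1}(\theta):=\sup\{s\ge0:\Lambda_\pm(s)\le\theta\},\qquad
t_0^\pm:=\sup\{s\ge0:\Lambda_\pm(s)<\infty\}.
\]
Since $e^{n\Lambda_\pm(s)}\ge\bP(S_n=0)$, we get $\Lambda_\pm\ge0$ from \eqref{eq:subexp}.
The functions $\Lambda_\pm$ vanish at $0$, are lower semi-continuous by Fatou's lemma, and are strictly convex where they are finite. They are therefore increasing there, and they tend to $\Lambda_\pm(\infty):=\infty$.
Thus $\Lambda_\pm^{-1}$ is finite and is the generalized inverse used in \cite{BM}.
Note also that $w\,\I_\pm(a/w)=\sup_{s\ge0}\{as-w\Lambda_\pm(s)\}$ is non-negative and non-increasing in $w>0$. At $w=0$, it is defined as its limit when $w\downarrow0$.

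\begin{theorem}[\cite{BM}, Thms.~3.1 and~3.3]
\label{th:free}
For all $\lambda>0$ and $a\ge0$, the limit $\f(\lambda,a):=\lim_N\frac1N\log Z^a_{N,\lambda}$ exists, and
\begin{equation}
\label{eq:explicit}
\f(\lambda,a)=\max\big\{\f(\lambda)-a\Lambda_-^{-1}(\f(\lambda))-a\Lambda_+^{-1}(\f(\lambda)),\,0\big\}.
\end{equation}
Moreover, $\f(\lambda,a)=\max\{\psi(\lambda,a),0\}$, where
\begin{equation}
\label{eq:psi}
\psi(\lambda,a):=\sup_{0\le u\le v\le1}\Big\{(v-u)\f(\lambda)-u\,\I_-\Big(\frac au\Big)-(1-v)\,\I_+\Big(\frac a{1-v}\Big)\Big\}.
\end{equation}
\end{theorem}

\noindent
From now on we write $\f:=\f(\lambda)$ and $t_\pm:=\Lambda_\pm^{-1}(\f)$.

\subsection{Sharp results in Cram\'er's region}

Let $\lambda_c(a):=\inf\{\lambda:\f(\lambda,a)>0\}$, and suppose that
\begin{equation}
\label{eq:cramer}
t_0^\pm>0,\qquad a>0,\qquad\lambda\ge\lambda_c(a),\qquad\f<\min\{\Lambda_-(t_0^-),\Lambda_+(t_0^+)\}.
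\end{equation}
The last condition is the one written $\lambda<\min\{\lambda_+,\lambda_-\}$ in \cite{BM}. We set
\[
d_\pm:=\Lambda_\pm'(t_\pm),\qquad u^*:=\frac a{d_-},\qquad v^*:=1-\frac a{d_+},\qquad\sigma_\pm^2:=\frac{a\,\Lambda_\pm''(t_\pm)}{d_\pm^3}.
\]
Let also $p_\pm$ be the probability that a walk started from $0$, with step distribution $e^{t_\pm x-\f}\,\bP(\pm X_1=x)$, is positive at all times $n\ge1$. We check in Section~\ref{sec:sharp} that these quantities are well defined and positive.

\begin{theorem}[\cite{BM}, Thm.~3.10]
\label{th:sharp}
Assume \eqref{eq:cramer}, and let $\{aN\}:=aN-\lfloor aN\rfloor$.
\begin{itemize}
\item[(i)] As $N\to\infty$,
\[
Z^a_{N,\lambda}\sim c_1\,e^{\f(\lambda,a)N+c_0\{aN\}},\qquad\text{with }\ c_0:=t_-+t_+,\quad c_1:=\frac{\lambda\,p_-p_+}{m_\lambda d_-d_+}.
\]
\item[(ii)] Let $\gep_N\to0$. Uniformly over $\ell,r$ such that $\delta_\ell:=|\frac\ell N-u^*|$ and $\delta_r:=|\frac rN-v^*|$ are at most $\gep_N$,
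\[
\bP^a_{N,\lambda}(L_N=\ell,R_N=r)=\frac{1+o(1)}{2\pi N\sigma_-\sigma_+}\,
e^{-\frac{(\ell-u^*N)^2}{2\sigma_-^2N}(1+O(\delta_\ell))}\,
e^{-\frac{(r-v^*N)^2}{2\sigma_+^2N}(1+O(\delta_r))}.
\]
In particular, $\frac1{\sqrt N}(L_N-u^*N,R_N-v^*N)$ converges weakly to $\mathcal N(0,\sigma_-^2)\otimes\mathcal N(0,\sigma_+^2)$.
\end{itemize}
\end{theorem}

\begin{remark}
The statement in \cite{BM} leaves the constants to the proof. Our variances agree with those found there. The values of $c_0$ and $c_1$ printed in \S8.3 of the arXiv version differ from ours: $\I_\pm$ should read $\I_\pm'$ in $c_0$, and $a^2$ should read $\lambda a^{-2}$ in $c_1$.
\end{remark}

\subsection{About earlier proofs and related work}

Like \cite{LT15,BM}, we cut a trajectory at $L_N$ and $R_N$.
These papers then estimate the contribution of each pair $(\ell,r)$ and optimize.
For Theorem~\ref{th:free}, this requires Cram\'er's theorem, a local version of it, and a local version for walks staying positive \cite[Lems.~5.1 and~7.3, App.~C]{BM}. The explicit formula then comes from a case analysis on the shape of $\I_\pm$ \cite[\S\S5--6]{BM}.
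We sum over $(\ell,r)$ first, and none of these steps is needed.
Similarly, our proof of Theorem~\ref{th:sharp}-(i) requires neither local large deviations nor Laplace's method.
Part (ii) does require a sharp local estimate, namely \cite[Prop.~8.1]{BM}, which we obtain from one application of dominated convergence.
We do not revisit the other results of \cite{BM}, such as the order of the transitions or the exponential cost of touching the wall in the dry phase.

The individual tools are classical.
Time reversal and cyclic shifts are basic to fluctuation theory, see \cite{Spi56} and \cite[XII.2, XII.6]{Fel71}.
Lemma~\ref{lem:laplace} could be extracted from the Wiener--Hopf factorization. Defining its exponent by sub-additivity and relating it to a rate function by duality is familiar from motion in a random potential \cite{Szn98,Zer98}.
The use of tilted ladder heights in Section~\ref{sec:parti} is Feller's derivation of the Cram\'er--Lundberg estimate \cite[XII.4--5]{Fel71}.
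For local estimates on ladder processes we refer to Alili and Doney \cite{AD99,AD01}. The proof of Lemma~\ref{lem:local} transposes to the tilted walk an argument used for bridges ending at $0$ in \cite[App.~B.1]{BM}, following \cite{AD99}.

\section{First passage times: notation and two observations}
\label{sec:passage}

When a sign $\pm$ is omitted, we mean $+$. The corresponding statement for $-$ is obtained by replacing $S$ with $-S$.
If $\Lambda(s)<\infty$, we denote by $\bP_s$ the law of the walk with step distribution $e^{sx-\Lambda(s)}\bP(X_1=x)$.

For an integer $h\ge1$, let $T_h$ be the first time at which the walk is in $[h,\infty)$, provided that it is then exactly at $h$. In all other cases, let $T_h:=\infty$.
Reversing the order of the first $n$ steps gives
\begin{equation}
\label{eq:dual}
\bP(T_h=n)=\bP(S_1>0,\dots,S_n>0,\ S_n=h).
\end{equation}
We also have
\begin{equation}
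\label{eq:cyclic}
\bP(S_n=h)\le n\,\bP(T_h=n).
\end{equation}
Indeed, suppose that $S_n=h$, and let $j$ be the last index at which $S_0,\dots,S_{n-1}$ is minimal. Then all partial sums of $(X_{j+1},\dots,X_n,X_1,\dots,X_j)$ are positive. A union bound over the $n$ cyclic shifts, together with \eqref{eq:dual}, gives \eqref{eq:cyclic}.

\subsection{The well as a wall of random length}

Let $a>0$ and let $N$ be so large that $h=\lfloor aN\rfloor\ge1$. Take two independent walks distributed as $S$ and $-S$, and let $T_h^+$ and $T_h^-$ be their passage times.
By the Markov property, and by \eqref{eq:dual} for the last piece, the trajectories with $L_N=\ell$ and $R_N=r$ contribute
\begin{equation}
\label{eq:lr}
\lambda\,\bP(T^-_h=\ell)\,Z_{r-\ell}\,\bP(T^+_h=N-r)
\end{equation}
to $Z^a_{N,\lambda}$; the factor $\lambda$ is the weight of the first contact.
Set $Z_k:=0$ and $z_k:=0$ for $-\infty\le k<0$. Summing over $\ell$ and $r$, we get
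\begin{equation}
\label{eq:key}
Z^a_{N,\lambda}=\bar Z_N+\lambda\,\bE[Z_{W_N}],\qquad\text{with }\ W_N:=N-T_h^--T_h^+.
\end{equation}
Here $\bar Z_N$ is the contribution of the trajectories without contact, so that
\begin{equation}
\label{eq:dry}
e^{o(N)}=f_N\le\bar Z_N\le\bP(S_N=0)\le1.
\end{equation}

\subsection{The Laplace transform of $T_h$}

We use the convention $e^{-\theta\cdot\infty}=0$ for all $\theta\ge0$.

\begin{lemma}
\label{lem:laplace}
For every $\theta\ge0$, we have $\bE[e^{-\theta T_h}]=e^{-h\Lambda^{-1}(\theta)+o(h)}$ as $h\to\infty$.
\end{lemma}

\begin{proof}
Let $G(h):=\bE[e^{-\theta T_h}]\le1$. Concatenating paths gives $G(h+h')\ge G(h)G(h')$, and $G(1)>0$ by \eqref{eq:subexp} and \eqref{eq:cyclic}. By Fekete's lemma, $G(h)=e^{-\gamma h+o(h)}$ for some $\gamma\in[0,\infty)$.

If $s\ge0$ and $\Lambda(s)\le\theta$, then
\[
e^{sh}G(h)\le\sum_{n\ge1}e^{sh-n\Lambda(s)}\bP(T_h=n)=\bP_s(T_h<\infty)\le1,
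\]
so $s\le\gamma$. Conversely, if $0\le s<\gamma$, then $C:=\sum_{h\ge1}e^{sh}G(h)$ is finite. By \eqref{eq:cyclic} we have $\bP(S_n=h)\le ne^{\theta n}G(h)$, whence
\[
e^{n\Lambda(s)}\le1+\sum_{h\ge1}e^{sh}\bP(S_n=h)\le1+Cne^{\theta n}\qquad\text{for all }n\ge1,
\]
so $\Lambda(s)\le\theta$. These two implications show that $\gamma=\Lambda^{-1}(\theta)$.
\end{proof}

\section{The free energy: proof of Theorem~\ref{th:free}}
\label{sec:free}

For $a=0$ both formulas reduce to $\f$, so we assume that $a>0$.

\subsection{The explicit formula}

Consider the ratio $(1+Z_k)/(1+e^{\f k})$. It lies in $[\frac12,1]$ for $-\infty\le k<0$, and it is $e^{o(k)}$ as $k\to+\infty$ by Lemma~\ref{lem:standard}. Hence
\[
1+Z_k=e^{o(N)}\big(1+e^{\f k}\big)\qquad\text{uniformly over }-\infty\le k\le N.
\]
Take $k=W_N$ and integrate. By the independence of $T_h^-$ and $T_h^+$, and then by Lemma~\ref{lem:laplace},
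\begin{align*}
1+\bE[Z_{W_N}]&=e^{o(N)}\Big(1+e^{\f N}\,\bE\big[e^{-\f T_h^-}\big]\,\bE\big[e^{-\f T_h^+}\big]\Big)\\
&=e^{o(N)}\Big(1+e^{N(\f-at_--at_+)}\Big).
\end{align*}
By \eqref{eq:key} and \eqref{eq:dry}, the left-hand side equals $e^{o(N)}Z^a_{N,\lambda}$. This proves that the free energy exists and is given by \eqref{eq:explicit}.

\subsection{The variational formula}

Extended by $0$ on $(-\infty,0)$, the function $\Lambda$ is convex and lower semi-continuous. Its Legendre transform is $\I$ on $[0,\infty)$ and $+\infty$ elsewhere. Such a function equals its double Legendre transform (the Fenchel--Moreau theorem), so $\Lambda(s)=\sup_{x\ge0}\{sx-\I(x)\}$. For $s\ge0$, the substitution $x=a/w$ therefore gives
\[
as\le w\f+w\,\I\Big(\frac aw\Big)\ \ \forall w>0
\quad\Longleftrightarrow\quad sx-\I(x)\le\f\ \ \forall x\ge0
\quad\Longleftrightarrow\quad\Lambda(s)\le\f,
\]
the middle condition being automatic at $x=0$. In other words,
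\[
\inf_{w\ge0}\Big\{w\f+w\,\I_\pm\Big(\frac aw\Big)\Big\}=at_\pm ,
\]
where including $w=0$ changes nothing because the value there is a limit. It follows that
\[
\f-at_--at_+=\sup_{u,w\ge0}\Big\{(1-u-w)\f-u\,\I_-\Big(\frac au\Big)-w\,\I_+\Big(\frac aw\Big)\Big\}.
\]
With $w=1-v$, the supremum restricted to $u+w\le1$ is $\psi(\lambda,a)$. When $u+w>1$, the expression in braces is non-positive. Hence $\max\{\f-at_--at_+,0\}=\max\{\psi(\lambda,a),0\}$. \qed

\section{Sharp behavior of the partition function and of $L_N$, $R_N$}
\label{sec:sharp}

In this section we assume \eqref{eq:cramer}. Let us first check that
\begin{equation}
\label{eq:param}
0<t_\pm<t_0^\pm,\qquad\Lambda_\pm(t_\pm)=\f>0,\qquad\f(\lambda,a)=\f-at_--at_+,\qquad u^*<v^*.
\end{equation}
For $\lambda'>\lambda$ we have $\f(\lambda',a)>0$ by monotonicity. Then \eqref{eq:explicit} gives $\f(\lambda')>a(t_-+t_+)$, and \eqref{eq:psi} gives $\f(\lambda')>\I_+(a)$, since $w\,\I_+(a/w)\ge\I_+(a)$ for $w\le1$.
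Moreover $\I_+(a)>0$, because $\Lambda_\pm\ge0$ forces $\Lambda_+'(0)=\bE[X_1]=0$.
Letting $\lambda'\downarrow\lambda$, we get $\f\ge a(t_-+t_+)$ and $\f>0$. Since $\f<\Lambda_\pm(t_0^\pm)$, the first three claims follow.
Finally, strict convexity gives $d_\pm>\f/t_\pm$, so that $a/d_-+a/d_+<a(t_-+t_+)/\f\le1$, which is the last claim.

\subsection{Proof of Theorem~\ref{th:sharp}, part (i)}
\label{sec:parti}

Let $\hP$ be the law under which the two independent walks that define $T_h^\pm$ are tilted by $t_\pm$ respectively. Their drifts are then $d_\pm>0$, and
\begin{equation}
\label{eq:tilt}
\hP(T_h^\pm=n)=e^{t_\pm h-\f n}\,\bP(T_h^\pm=n).
\end{equation}
Since $\f N-(t_-+t_+)h=\f(\lambda,a)N+c_0\{aN\}$, the identity \eqref{eq:key} becomes
\begin{equation}
\label{eq:keytilt}
Z^a_{N,\lambda}=\bar Z_N+\lambda\,e^{\f(\lambda,a)N+c_0\{aN\}}\,\hE[z_{W_N}].
\end{equation}
The exponential is at least $1$, and $\bar Z_N\le\bP(S_N=0)\to0$. It is thus enough to show that $\hE[z_{W_N}]$ converges to $p_-p_+/(m_\lambda d_-d_+)$ and that this limit is positive.

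A walk is at $h$ at time $T_h$ whenever $T_h<\infty$. So by the strong law of large numbers, $\hP$-almost surely, $h/T_h^\pm\to d_\pm$ along the values of $h$ for which $T_h^\pm<\infty$. Hence $W_N/N\to v^*-u^*>0$ along the values of $N$ for which $W_N>-\infty$.
By Lemma~\ref{lem:standard}, the bounded variables $z_{W_N}-m_\lambda^{-1}\ind_{\{W_N>-\infty\}}$ tend to $0$ almost surely, and therefore
\[
\hE[z_{W_N}]=\frac1{m_\lambda}\,\hP(T_h^-<\infty)\,\hP(T_h^+<\infty)+o(1).
\]

It remains to see, dropping the signs, that $\bP_t(T_h<\infty)\to p/d>0$.
With $\tau:=\inf\{n\ge1:S_n\le0\}$, we have
\begin{equation}
\label{eq:p}
1-p=\bP_t(\tau<\infty)=\bE\big[e^{tS_\tau-\f\tau};\,\tau<\infty\big]\le e^{-\f}<1 .
\end{equation}
By time reversal, the $\bP_t$-probability that $n$ is a strict ascending ladder epoch is $\bP_t(\tau>n)$, which tends to $p$. By the renewal theorem the first ladder epoch has mean $1/p$, and by Wald's identity the first ladder height has mean $d/p$.
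This height equals $1$ with positive probability, by \eqref{eq:subexp} and \eqref{eq:cyclic}.
Since $\{T_h<\infty\}$ is the event that $h$ is a ladder height, the renewal theorem gives $\bP_t(T_h<\infty)\to p/d$. \qed

\subsection{A local estimate for $T_h$}

We keep dropping the signs. We need the following form of the local central limit theorem, whose usual proof is recalled in Appendix~\ref{app}.

\begin{lemma}
\label{lem:llt}
There is a constant $C$ such that $\bP_s(S_k=x)\le C/\sqrt{k+1}$ for all $k\ge0$, all $x\in\mathbb Z$ and all $s$ close enough to $t$. Moreover, if $k\to\infty$, $s\to t$ and $x-k\Lambda'(s)$ stays bounded, then $\sqrt k\,\bP_s(S_k=x)\to(2\pi\Lambda''(t))^{-1/2}$.
\end{lemma}

\begin{lemma}
\label{lem:local}
If $n\to\infty$ and $h/n\to d$, then
\[
\bP(T_h=n)\sim\frac{p}{\sqrt{2\pi n\Lambda''(t)}}\,e^{-n\I(h/n)}.
\]
\end{lemma}

\begin{proof}
Let $s$ solve $\Lambda'(s)=h/n$, so that $s\to t$ and $n\I(h/n)=sh-n\Lambda(s)$. Write $q_k(x):=\bP_s(S_k=x)$.
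By \eqref{eq:dual}, we have $e^{n\I(h/n)}\bP(T_h=n)=\bP_s(\tau>n,S_n=h)$. The Markov property at time $\tau$ gives
\[
\sqrt n\,\bP_s(\tau>n,S_n=h)=\sqrt n\,q_n(h)-\bE\Big[e^{sS_\tau-\tau\Lambda(s)}\sqrt n\,q_{n-\tau}(h-S_\tau);\ \tau\le n\Big].
\]
By Lemma~\ref{lem:llt}, $\sqrt n\,q_{n-j}(h-y)\to(2\pi\Lambda''(t))^{-1/2}$ for fixed $j\ge0$ and $y\in\mathbb Z$. For $1\le j\le n$, this quantity is at most $C\sqrt{n/(n-j+1)}\le C\sqrt j$.
Since $S_\tau\le0$, the integrand is, for $n$ large, at most $C\sqrt\tau\,e^{-\tau\f/2}$, which is bounded.
By dominated convergence and \eqref{eq:p}, the right-hand side tends to $(2\pi\Lambda''(t))^{-1/2}\,(1-(1-p))$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:sharp}, part (ii)}

To get uniformity, it is enough to argue along arbitrary sequences with $\ell/N\to u^*$ and $r/N\to v^*$. Then $z_{r-\ell}\to1/m_\lambda$. Dividing \eqref{eq:lr} by the equivalent found in part (i) and using \eqref{eq:tilt}, we obtain
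\begin{equation}
\label{eq:product}
\bP^a_{N,\lambda}(L_N=\ell,R_N=r)\sim\frac{d_-}{p_-}\,\hP(T_h^-=\ell)\times\frac{d_+}{p_+}\,\hP(T_h^+=N-r).
\end{equation}
The two factors have the same form. Drop the signs, let $w:=a/d$, and let $n$ stand for $\ell$ or $N-r$, so that $\delta:=|n/N-w|\to0$. Since $\sigma^2=w\Lambda''(t)/d^2$, Lemma~\ref{lem:local} and \eqref{eq:tilt} give
\[
\frac dp\,\hP(T_h=n)\sim\frac{e^{-nJ(h/n)}}{\sigma\sqrt{2\pi N}},\qquad\text{with }\ J(x):=\I(x)-tx+\f .
\]
Near $d$, the function $\I$ is smooth, with $\I'=(\Lambda')^{-1}$. Thus $J(d)=J'(d)=0$ and $J''(d)=1/\Lambda''(t)$.
As $|h-aN|\le1$ and $J'(d)=0$, the mean value theorem gives $nJ(h/n)=nJ(aN/n)+o(1)$.
As $aN/n-d=d\,(wN-n)/n=O(\delta)$, Taylor's formula gives
\[
nJ\Big(\frac{aN}n\Big)=\frac{d^2(n-wN)^2}{2n\Lambda''(t)}\big(1+O(\delta)\big)=\frac{(n-wN)^2}{2\sigma^2N}\big(1+O(\delta)\big),
\]
with constants that do not depend on the sequence. Inserting this in \eqref{eq:product} proves the local estimate. The weak convergence follows by summing it over rectangles with sides of order $\sqrt N$. \qed

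\appendix

\section{Two standard facts: proof of Lemmas~\ref{lem:standard} and~\ref{lem:llt}}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:standard}]
Choose $k\ge1$ with $\bP(X_1=-k)>0$. By \eqref{eq:dual}, \eqref{eq:cyclic} and \eqref{eq:subexp},
\[
1\ge f_n\ge\tfrac1n\,\bP(S_{n-1}=k)\,\bP(X_1=-k)=e^{o(n)}.
\]
We have $Z_{n+n'}\ge Z_nZ_{n'}$ and $\lambda f_n\le Z_n\le\max\{1,\lambda\}^n$. In particular $Z_n>0$ for $n$ large, and Fekete's lemma shows that $\f(\lambda)$ exists in $[0,\infty)$. There are at most $n$ contacts, so $0\le\f(\lambda')-\f(\lambda)\le\log(\lambda'/\lambda)$ for $\lambda'\ge\lambda$.

Let $K(\theta):=\lambda\sum_{n\ge1}f_ne^{-\theta n}$, which is finite and continuous on $(0,\infty)$. Cutting a trajectory at its contacts gives $\sum_{n\ge0}Z_ne^{-\theta n}=\sum_{j\ge0}K(\theta)^j$. The left-hand side is finite for $\theta>\f$ and infinite for $\theta<\f$, so $K(\f)=1$ when $\f>0$.
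The same decomposition then shows that $z_n$ is the probability that $n$ belongs to a renewal process with inter-arrival law $(\lambda f_je^{-\f j})_{j\ge1}$. This law has mean $m_\lambda$ and charges all large integers, so $z_n\to1/m_\lambda$ by the renewal theorem.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:llt}]
Let $s$ range over a compact neighborhood of $t$ in $(0,t_0)$, and set $\phi_s(\xi):=\bE_s[e^{i\xi(X_1-\Lambda'(s))}]$. Let $A$ be a finite subset of the support of $X_1$ whose differences generate $\mathbb Z$. There is $c>0$, independent of $s$, such that for $|\xi|\le\pi$,
\[
1-|\phi_s(\xi)|^2\ge\sum_{x,y\in A}\bP_s(X_1=x)\,\bP_s(X_1=y)\,\big(1-\cos((x-y)\xi)\big)\ge2c\,\xi^2 .
\]
Indeed, the probabilities are bounded below, and $\sum_{x,y\in A}(1-\cos((x-y)\xi))$ vanishes only at $\xi=0$, to order exactly two. Hence $|\phi_s(\xi)|\le e^{-c\xi^2}$. By Fourier inversion, for $k\ge1$,
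\[
\sqrt k\,\bP_s(S_k=x)=\frac1{2\pi}\int_{|\xi|\le\pi\sqrt k}\phi_s\big(\xi/\sqrt k\big)^k\,e^{-i\xi(x-k\Lambda'(s))/\sqrt k}\,\dd\xi .
\]
The integrand is dominated by $e^{-c\xi^2}$, which gives the first claim. The third absolute moment of $X_1$ under $\bP_s$ is bounded uniformly in $s$. So, in the regime of the second claim, the integrand tends to $e^{-\Lambda''(t)\xi^2/2}$, and dominated convergence completes the proof.
\end{proof}

\end{document}
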